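\documentclass{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dn}{d^{\nabla}}

\title{A gap theorem for almost-K\"ahler four-manifolds\\ with semi-definite Ricci curvature.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study complete almost-K\"ahler four-manifolds whose ends are asymptotically locally Euclidean (ALE) or asymptotically locally flat (ALF). We show that if the Ricci curvature of such a manifold is non-positive, or non-negative, then it vanishes identically and the almost complex structure is parallel. The curvature may decay at any power rate faster than quadratic, and nothing is assumed about the topology or about the almost complex structure at infinity. The statement fails for general Riemannian metrics, by a theorem of Lohkamp. It also fails, even for K\"ahler metrics, if one allows quadratic curvature decay or quadratic volume growth.
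\end{abstract}

\section{Introduction}

\subsection{Context: the sign of the Ricci curvature on asymptotically flat manifolds.}

A \emph{gap theorem} asserts that if the curvature of a complete manifold has a sign and decays fast enough at infinity, then it vanishes. The first results of this kind are due to Siu and Yau \cite{SY}, Mok, Siu and Yau \cite{MSY}, and Greene and Wu \cite{GW2}; see also Ni \cite{Ni}. They require a sign on the sectional or the bisectional curvature.

For general Riemannian metrics there is no such theorem under the condition $\Ric\le 0$. Lohkamp \cite{Loh} constructed metrics on $\R^n$, $n\geq 3$, which have negative Ricci curvature on a ball and are Euclidean outside it. For K\"ahler metrics the situation is the opposite. If $\Ric\le0$, minus the Ricci form is a closed positive $(1,1)$-form, and by Lelong's monotonicity formula a non-zero form of this kind on $\C^n$, $n\geq2$, cannot decay faster than quadratically.

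\medskip

An almost-K\"ahler manifold is a symplectic manifold $(M,\omega)$ with a compatible almost complex structure $J$, not assumed integrable, and the metric $g=\omega(\cdot,J\cdot)$. These metrics lie between the two previous classes, and one may ask which of the two behaviours they follow.

For the scalar curvature they are flexible: Kang and Kim \cite{KK} built almost-K\"ahler metrics on $\R^{2n}$ which have negative scalar curvature on a polydisc and are Euclidean elsewhere. On the other hand, the Goldberg conjecture \cite{Gol} predicts that compact almost-K\"ahler Einstein manifolds are K\"ahler, and Sekigawa \cite{Sek} proved this when the scalar curvature is non-negative. Recently, Ghosh \cite{Gho} obtained a mass formula for ALE almost-K\"ahler manifolds and integrability theorems for those which are Einstein. Nguyen, Ning and Pusey-Nazzaro \cite{NNP} proved a splitting theorem and integrability criteria under the condition $\Ric\geq0$. We refer to the survey \cite{AD} for earlier results.

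The rigidity results just quoted use either the Einstein equation or the non-negativity of the Ricci tensor. To our knowledge, the case $\Ric\le0$, which is the one where Riemannian metrics are flexible, was open for asymptotically flat almost-K\"ahler manifolds. We settle it in dimension four, for ALE and ALF ends.

\subsection{Statement of results.}

We write $D$ for the Levi-Civita connection and $\Rm$ for its curvature.

\begin{definition}\label{def:ends}
Let $E$ be an end of a Riemannian four-manifold, with compact boundary, and let $k\in\{3,4\}$. Assume that a finite cover $\tilde E$ of $E$ admits a proper submersion
\[
x=(x^1,\dots,x^k):\tilde E\longrightarrow\{x\in\R^k,\ |x|\geq R_0\}
\]
such that, for some $a>0$,
\begin{equation}\label{eq:decay}
\langle dx^i,dx^j\rangle-\delta^{ij}=O(|x|^{-a}),\qquad D^2x^i=O(|x|^{-1-a}),\qquad \Rm=O(|x|^{-2-a}).
\end{equation}
The end is called \emph{ALE} if $k=4$ and $x$ is a diffeomorphism. It is called \emph{ALF} if $k=3$ and the fibres of $x$ are circles of bounded length.
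\end{definition}

These conditions involve the metric only. Our main result is the following.

\begin{thm}\label{thm:main}
Let $(M,\omega,J,g)$ be a connected non-compact almost-K\"ahler four-manifold, which is the union of a compact set and of finitely many ends, each of them ALE or ALF. Assume that $\Ric\le0$ on $M$, or that $\Ric\geq0$ on $M$. Then $J$ is integrable and $g$ is Ricci-flat.
\end{thm}

In the ALE case, the hypotheses can be stated without coordinates and the conclusion can be made explicit.

\begin{cor}\label{cor:ALE}
Let $M$ be a complete almost-K\"ahler four-manifold with one end and Euclidean volume growth. Assume that $\Rm=O(r^{-2-a})$ for some $a>0$, where $r$ is the distance to a point, and that $\Ric\le0$ or $\Ric\geq0$. Then $M$ is one of Kronheimer's hyperk\"ahler ALE spaces, or a finite free quotient of one of them. If the group at infinity is trivial, then $M$ is the Euclidean space $\C^2$.
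\end{cor}

Indeed, the end is ALE by a theorem of Bando, Kasue and Nakajima \cite{BKN}, so that Theorem \ref{thm:main} applies. Ricci-flat K\"ahler ALE surfaces are classified in \cite{Kro,Suv,Wri}. The last assertion is the equality case of the Bishop--Gromov inequality.

\begin{rem}
Since the curvature is only subject to an inequality, the metric is not known beforehand to be real analytic, and its decay rate cannot be improved by elliptic regularity. Both properties hold for Ricci-flat ALE metrics. Here they only follow from the conclusion.
\end{rem}

\subsection{Outline of the method.}

Let $s$ be the scalar curvature. We want to show that $s$ and $D\omega$ vanish. We do so by bounding each of them in terms of the other.

\medskip

The Ricci form of an almost-K\"ahler metric need not be closed, but the curvature form $\rho^\nabla$ of the Chern connection on the anticanonical bundle is closed. We pair $\rho^\nabla$ with $dd^cv$, where $v$ is a plurisubharmonic weight. Because the Ricci tensor has a sign, this bounds a weighted $L^1$ norm of $s$ by an expression which is \emph{quadratic} in $D\omega$ and its first derivatives.

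In dimension four, $D\omega$ is the real part of a $(1,0)$-form with values in the canonical bundle, and the anti-self-dual part of the differential of this form is a component of the Ricci tensor. A computation in the style of H\"ormander \cite{Hor} then bounds a weighted $L^2$ norm of $D\omega$ by a weighted $L^2$ norm of $s$.

Where $s$ is small, its $L^2$ norm is a small multiple of its $L^1$ norm, and the two bounds combine into a Carleman inequality for $|s|+|D\omega|^2$. On an end, this inequality first gives decay of infinite order, and then vanishing outside a compact set.

\medskip

It remains to go from the ends to the interior, where we know nothing about $J$ and have no plurisubharmonic function at our disposal. Let $Z$ be the support of $|s|+|D\omega|^2$. The Carleman inequality, used locally, shows that $Z$ cannot be touched from outside by a strictly pseudoconvex hypersurface. We deduce an estimate of Takeuchi type \cite{Tak,GW1} for the distance to $Z$. An integration by parts on the K\"ahler manifold $M\setminus Z$ then shows that $Z$ has zero capacity, and is therefore empty. This last step is a variant of the classical use of harmonic functions to count the ends of a K\"ahler manifold; see \cite{NR}.

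\subsection{Examples and perspectives.}

The following examples show that the hypotheses of Theorem \ref{thm:main} are needed.

\begin{itemize}
\item The symplectic form cannot be dispensed with \cite{Loh}, and the Ricci curvature cannot be replaced by the scalar curvature \cite{KK}.
\item One cannot take $a=0$ in Corollary \ref{cor:ALE}. The K\"ahler metric on $\C^2$ with potential $|z|^2+|z|^4$ has Ricci form $-i\partial\bar\partial\log\big((1+2|z|^2)(1+4|z|^2)\big)<0$. It is asymptotically conical, so it has Euclidean volume growth and quadratic curvature decay.
\item One cannot allow $k=2$ in Definition \ref{def:ends}. Let $f$ be a convex function with $f(r)=r$ near $0$, which is affine of slope $2$ for large $r$. The product of $(\R^2,dr^2+f(r)^2d\theta^2)$ with a flat torus is K\"ahler, has $\Ric\le0$, and is flat outside a compact set. It is not Ricci-flat.
\end{itemize}

Our result does not decide which \emph{closed} symplectic four-manifolds carry compatible metrics of negative Ricci curvature. Nor do we claim anything in higher dimensions: Lemma \ref{lem:hormander} is specific to dimension four.

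\subsection{Organisation of the paper.}

Section \ref{sec:prelim} collects the identities of almost-K\"ahler geometry that we use. The Carleman inequality is proved in Section \ref{sec:carleman}. We apply it to the ends in Section \ref{sec:ends}, and we finish the proof of Theorem \ref{thm:main} in Section \ref{sec:interior}. The weight functions used on the ends are constructed in the Annex.

\section{Almost-K\"ahler preliminaries.}\label{sec:prelim}

In this section, $(M,\omega,J,g)$ is any almost-K\"ahler four-manifold, oriented by $\vol=\omega^2/2$, and $C$ denotes a universal constant. Integrals of functions are taken with respect to $\vol$.

\subsection{Forms and Levi forms.}

Let $K=\Lambda^{2,0}$ be the canonical bundle. The bundles of self-dual and anti-self-dual forms satisfy
\[
\Lambda^+_\C=\C\omega\oplus K\oplus\bar K,\qquad \Lambda^{1,1}=\C\omega\oplus\Lambda^-_\C .
\]
For a complex $2$-form $\gamma$, we write $\gamma^+$, $\gamma^-$ and $\gamma^\omega$ for its components in $\Lambda^+_\C$, $\Lambda^-_\C$ and $\C\omega$. We have $\gamma\wedge\bar\gamma=(|\gamma^+|^2-|\gamma^-|^2)\vol$. For a $(1,0)$-form $\alpha$, we have $i\alpha\wedge\bar\alpha\wedge\omega=|\alpha|^2\vol$.

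If $H$ is a real $(1,1)$-form with eigenvalues $h_1\le h_2$ with respect to $\omega$, then
\begin{equation}\label{eq:eigen}
H\wedge\omega=(h_1+h_2)\vol,\qquad H\wedge i\alpha\wedge\bar\alpha\geq h_1|\alpha|^2\vol .
\end{equation}
We shall need the combination
\[
\mu(H):=3h_1+h_2 .
\]
It is a positively homogeneous Lipschitz function of $H$.

For a real function $f$, set $d^cf=-df\circ J$, so that $\partial f=\frac12(df+i\,d^cf)$. Let $H_f$ be the $(1,1)$-part of $dd^cf$. We have
\[
dd^cf(X,Y)=D^2f(Y,JX)-D^2f(X,JY)-df\big((D_XJ)Y-(D_YJ)X\big).
\]
On an almost-K\"ahler manifold, $D_{JX}J=(D_XJ)J$. Hence the last term is $J$-anti-invariant, while the sum of the first two is $J$-invariant. It follows that
\begin{equation}\label{eq:levi}
H_f(X,JX)=D^2f(X,X)+D^2f(JX,JX),\qquad |dd^cf-H_f|\le C|D\omega|\,|df| .
\end{equation}

\subsection{The covariant derivative of the symplectic form.}

The Chern connection is $\nabla_X=D_X-\frac12J(D_XJ)$. On $\Lambda^{1,0}$ and on $K$, it is the orthogonal projection of $D$. Its torsion has no $(1,1)$-part. We denote its $(0,1)$-part by $\nabla''$. If $\alpha$ is a section of $\Lambda^{1,0}\otimes K$, seen as a $K$-valued $1$-form, then the $(1,1)$-part of $\dn\alpha$ is the skew-symmetrisation of $\nabla''\alpha$. Therefore
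\begin{equation}\label{eq:split}
|\nabla''\alpha|^2=|(\dn\alpha)^-|^2+|(\dn\alpha)^\omega|^2 .
\end{equation}

\begin{lem}\label{lem:beta}
There is a section $\beta$ of $\Lambda^{1,0}\otimes K$ such that $D\omega=\beta+\bar\beta$. It satisfies
\[
|(\dn\beta)^-|\le C|\Ric|,\qquad |\beta|^2\le C|\Rm| .
\]
The curvatures of $\nabla$ on $K$ and on $\Lambda^{1,0}\otimes K$ are bounded by $C|\Rm|$.
\end{lem}

\begin{proof}
The form $\omega$ is self-dual and has constant length, so $D\omega=\beta+\bar\beta$ for some $K$-valued complex $1$-form $\beta$. The $(2,1)$-part of $d\omega$ is the image of $\beta^{0,1}$ under the isomorphism $\Lambda^{0,1}\otimes K\to\Lambda^{2,1}$. Since $d\omega=0$, the form $\beta$ has type $(1,0)$.

The bundle $\bar K$ is isotropic for the complex bilinear extension of $g$, so the covariant derivative of a section of $\bar K$ has no component in $K$. Hence $\dn\beta(X,Y)$ is the $K$-component of $R_{X,Y}\,\omega$. The latter depends only on the self-dual part of the curvature operator applied to $X\wedge Y$. Thus $(\dn\beta)^-$ is a linear function of the block $\Lambda^-\to\Lambda^+$ of the curvature operator, that is, of the trace-free Ricci tensor.

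The second inequality follows from the identity $s^*-s=|D\omega|^2$, where $s^*$ is the $*$-scalar curvature \cite{AD}. Finally, by the Gauss equation, the curvature of $\nabla$ is a projection of that of $D$ plus a term which is quadratic in $\beta$.
\end{proof}

\subsection{The Hermitian Ricci form.}

Let $\rho$ be the $(1,1)$-form associated with the $J$-invariant part of the Ricci tensor. It satisfies $\rho\wedge\omega=\frac s2\vol$. Let $\rho^\nabla$ be the Hermitian Ricci form, that is, $i$ times the curvature of $\nabla$ on $K^{-1}$. It is a closed real $2$-form.

\begin{lem}\label{lem:ricci}
We have $\rho^\nabla=\rho+\vartheta+q$, where $\vartheta$ has type $(2,0)+(0,2)$ and
\[
|\vartheta|\le C|\nabla''\beta|,\qquad |q|\le C|\beta|^2 .
\]
\end{lem}

\begin{proof}
Let $\rho^*$ be the image of $\omega$ by the curvature operator. We use the standard identities \cite{AD}
\[
\rho^\nabla(X,Y)=\rho^*(X,Y)-\tfrac14\operatorname{tr}(J\,D_XJ\circ D_YJ),\qquad \rho^*=\rho+\tfrac12D^*D\omega .
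\]
Since $D\beta-\nabla\beta$ is quadratic in $\beta$, we have $D^*D\omega=-2\operatorname{Re}(\operatorname{tr}\nabla\beta)+O(|\beta|^2)$. The trace contracts the direction of differentiation with the factor $\Lambda^{1,0}$. It is therefore a section of $K$, and it only involves $\nabla''\beta$.
\end{proof}

\section{Weighted estimates.}\label{sec:carleman}

\subsection{An estimate for $K$-valued $(1,0)$-forms.}

\begin{lem}\label{lem:hormander}
Let $\varphi$ be a smooth real function, and let $\alpha$ be a compactly supported section of $\Lambda^{1,0}\otimes K$. Then
\[
\int|(\dn\alpha)^-|^2e^\varphi\ \geq\ \frac14\int|\nabla''\alpha|^2e^\varphi+\int\Big(\frac18\,\mu(H_\varphi)-C|\Rm|\Big)|\alpha|^2e^\varphi ,
\]
where $C$ is a universal constant.
\end{lem}

\begin{proof}
Let $V$ be a Hermitian bundle with a unitary connection $\nabla$, of curvature $F$. The connection $\nabla_\varphi=\nabla+\partial\varphi$ is unitary for the metric $e^\varphi|\cdot|^2$. It has the same $(0,1)$-part as $\nabla$, and its curvature is
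\[
F_\varphi=F+\tfrac i2\,dd^c\varphi .
\]
For $V$-valued forms with components $b_j$, $c_j$ in a unitary frame, put $\{b,c\}=e^\varphi\sum_j b_j\wedge\bar c_j$. Let $h_1\le h_2$ be the eigenvalues of $H_\varphi$.

\smallskip

First take $V=K$, and write $d_\varphi\alpha=\dn\alpha+\partial\varphi\wedge\alpha$. Stokes' theorem, applied to $\{d_\varphi\alpha,\alpha\}$, gives
\[
\int\{d_\varphi\alpha,d_\varphi\alpha\}=-\int\{F_\varphi\wedge\alpha,\alpha\}.
\]
The left-hand side is $\int(|(d_\varphi\alpha)^+|^2-|(d_\varphi\alpha)^-|^2)e^\varphi$. The form $\partial\varphi\wedge\alpha$ has type $(2,0)$, so $d_\varphi\alpha$ and $\dn\alpha$ have the same components in $\Lambda^-_\C$ and in $\C\omega$. By \eqref{eq:eigen} and Lemma \ref{lem:beta}, we obtain
\[
\int|(\dn\alpha)^-|^2e^\varphi\geq\int|(\dn\alpha)^\omega|^2e^\varphi+\int\Big(\frac{h_1}2-C|\Rm|\Big)|\alpha|^2e^\varphi .
\]
In view of \eqref{eq:split}, this reads
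\begin{equation}\label{eq:H1}
2\int|(\dn\alpha)^-|^2e^\varphi\geq\int|\nabla''\alpha|^2e^\varphi+\int\Big(\frac{h_1}2-C|\Rm|\Big)|\alpha|^2e^\varphi .
\end{equation}

Next take $V=\Lambda^{1,0}\otimes K$, and consider $\alpha$ as a section of $V$. Since $d\omega=0$, Stokes' theorem applied to $\{\nabla_\varphi\alpha,\alpha\}\wedge\omega$ gives
\[
\int i\{\nabla_\varphi\alpha,\nabla_\varphi\alpha\}\wedge\omega=\int i\{F_\varphi\alpha,\alpha\}\wedge\omega .
\]
The left-hand side is $\int(|\nabla^{1,0}_\varphi\alpha|^2-|\nabla''\alpha|^2)e^\varphi$. Hence
\begin{equation}\label{eq:H2}
\int|\nabla''\alpha|^2e^\varphi\geq\int\Big(\frac{h_1+h_2}2-C|\Rm|\Big)|\alpha|^2e^\varphi .
\end{equation}
We conclude by applying \eqref{eq:H2} to one half of the term $\int|\nabla''\alpha|^2e^\varphi$ in \eqref{eq:H1}.
\end{proof}

\subsection{An estimate for the Ricci form.}

\begin{lem}\label{lem:lelong}
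For every compactly supported smooth real function $v$,
\[
\Big|\int\rho\wedge H_v\Big|\le C\int\Big(|\beta|^2|D^2v|+|\beta|^3|dv|+|\nabla''\beta|\,|\beta|\,|dv|\Big),
\]
where $C$ is a universal constant.
\end{lem}

\begin{proof}
Since $\rho^\nabla$ is closed, $\int\rho^\nabla\wedge dd^cv=0$. By Lemma \ref{lem:ricci}, and for reasons of type,
\[
\int\rho\wedge H_v=-\int\vartheta\wedge(dd^cv-H_v)-\int q\wedge dd^cv .
\]
The estimate follows from \eqref{eq:levi}.
\end{proof}

\subsection{The Carleman inequality.}

From now on we assume that $\epsilon\,\Ric\geq0$ on $M$, for a fixed sign $\epsilon=\pm1$. Then
\begin{equation}\label{eq:sign}
|\Ric|\le|s|,\qquad \epsilon\rho\geq0,\qquad \epsilon\rho\wedge\omega=\tfrac12|s|\,\vol .
\end{equation}
We set
\[
\Theta:=|s|+|\beta|^2 .
\]
The structure is Ricci-flat and K\"ahler on an open set if and only if $\Theta$ vanishes there.

\begin{prop}\label{prop:carleman}
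For every $A\geq1$, there are constants $\eta>0$ and $C_A>0$ with the following property. Let $U\subset M$ be open, let $\varphi$ and $m>0$ be smooth functions on $U$, and let $\tau\geq1$ be a number. Assume that, on $U$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu(H_\varphi)\geq m/A$;
\item $H_\varphi+d\varphi\wedge d^c\varphi\geq(m/A)\,\omega$;
\item $|d\varphi|^2+|D^2\varphi|\le A\tau m$;
\item $|\Rm|\le\eta m$ and $|s|\le\eta m/\tau$.
\end{enumerate}
Then, for every smooth compactly supported function $\chi:U\to[0,1]$,
\begin{equation}\label{eq:carleman}
\int\chi^2m\,\Theta\,e^\varphi\le C_A\,\tau\int w\,\Theta\,e^\varphi,\qquad\text{where } w=|d\chi|^2+|D^2\chi|+|d\chi|\,|d\varphi| .
\end{equation}
\end{prop}

\begin{proof}
In this proof, $C$ depends only on $A$, and we take $\eta\le1$. Set
\[
I=\int\chi^2m|\beta|^2e^\varphi,\qquad I'=\int\chi^2|\nabla''\beta|^2e^\varphi,\qquad L=\int\chi^2m|s|e^\varphi,\qquad \mathcal E=\int w\,\Theta\,e^\varphi .
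\]

We apply Lemma \ref{lem:hormander} to $\alpha=\chi\beta$. By (i) and (iv), if $\eta$ is small enough, the coefficient of $|\alpha|^2$ in that lemma is at least $m/(16A)$. By Lemma \ref{lem:beta} and \eqref{eq:sign},
\[
|(\dn\alpha)^-|^2\le C\big(\chi^2s^2+|d\chi|^2|\beta|^2\big),\qquad \chi^2|\nabla''\beta|^2\le2|\nabla''\alpha|^2+2|d\chi|^2|\beta|^2 .
\]
Since $s^2\le\eta m|s|/\tau$, we get
\begin{equation}\label{eq:first}
I+I'\le C\Big(\frac\eta\tau L+\mathcal E\Big).
\end{equation}

We now apply Lemma \ref{lem:lelong} to $v=\chi^2e^\varphi$. We have
\[
\big|H_v-\chi^2e^\varphi(H_\varphi+d\varphi\wedge d^c\varphi)\big|\le Cwe^\varphi ,
\]
so (ii) and \eqref{eq:sign} give
\[
\epsilon\int\rho\wedge H_v\geq\frac{L}{2A}-C\mathcal E .
\]
By (iii),
\[
|D^2v|\le C(\chi^2\tau m+w)e^\varphi,\qquad |dv|\le C\chi\big(\chi\sqrt{\tau m}+|d\chi|\big)e^\varphi .
\]
Moreover $|\beta|^2\le Cm$, by Lemma \ref{lem:beta} and (iv). The integrand on the right-hand side of Lemma \ref{lem:lelong} is therefore at most
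\[
C\big(\chi^2\tau m|\beta|^2+\chi^2|\nabla''\beta|^2+w|\beta|^2\big)e^\varphi .
\]
Hence
\begin{equation}\label{eq:second}
L\le C(\tau I+I'+\mathcal E).
\end{equation}

Inserting \eqref{eq:first} into \eqref{eq:second}, we find $L\le C(\eta L+\tau\mathcal E)$. For $\eta$ small enough, this gives $L\le C\tau\mathcal E$. Then \eqref{eq:first} gives $I\le C\mathcal E$, and \eqref{eq:carleman} follows.
\end{proof}

\section{Vanishing at infinity.}\label{sec:ends}

Let $E$ be an ALE or ALF end of $M$. We work on the cover $\tilde E$ of Definition \ref{def:ends}, with the lifted almost-K\"ahler structure. The geometry of the end enters through the following lemma, which is proved in the Annex.

\begin{lem}\label{lem:weight}
There are a smooth function $t$ on $\tilde E$, with $t-\log|x|$ bounded, and constants $c,\kappa>0$ such that, outside a compact set,
\begin{equation}\label{eq:t}
|dt|^2+|D^2t|\le c^{-1}e^{-2t},\qquad \mu(H_t)\geq c\,e^{-2t},\qquad H_t+\kappa\,dt\wedge d^ct\geq c\,e^{-2t}\omega .
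\end{equation}
Moreover $e^{2t}|\Rm|$ tends to $0$ at infinity, and
\begin{equation}\label{eq:shell}
\lim_{T\to\infty}\int_{T\le t\le T+1}|\Rm|\,e^{(\kappa-2)t}=0 .
\end{equation}
\end{lem}

Fix a smooth function $\chi_0:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $T'>T+1$, we use the cut-off function
\[
\chi_{T,T'}=\chi_0(t-T)\big(1-\chi_0(t-T')\big).
\]
Its derivatives are supported in the inner shell $\{T\le t\le T+1\}$ and the outer shell $\{T'\le t\le T'+1\}$. For large $T$ they satisfy $|d\chi_{T,T'}|^2+|D^2\chi_{T,T'}|\le Ce^{-2t}$.

\subsection{Decay of infinite order.}

\begin{lem}\label{lem:infinite}
For every $N$, the function $\Theta\,e^{(N-2)t}$ is integrable on $\tilde E$.
\end{lem}

\begin{proof}
We may assume that $N>\kappa$. Let $c_1>0$ be small. For each integer $j$, choose a smooth function $f_j$ on $\R$ such that
\[
f_j(t)=Nt\ \text{ for }t\le j,\qquad \kappa\le f_j'\le N,\qquad |f_j''|\le c_1,\qquad f_j'(t)=\kappa\ \text{ for large }t .
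\]
For $\varphi=f_j(t)$ we have
\[
H_\varphi=f_j'H_t+f_j''\,dt\wedge d^ct,\qquad H_\varphi+d\varphi\wedge d^c\varphi=f_j'\big(H_t+f_j'\,dt\wedge d^ct\big)+f_j''\,dt\wedge d^ct .
\]
By \eqref{eq:t}, if $c_1$ is small enough in terms of $c$ and $\kappa$, conditions (i)--(iii) of Proposition \ref{prop:carleman} hold outside a fixed compact set, with $m=e^{-2t}$, $\tau=1$, and a constant $A$ which depends on $N$ but not on $j$. We then choose $T$, independent of $j$, so that (iv) also holds on $U=\{t>T\}$.

Apply \eqref{eq:carleman} with $\chi=\chi_{T,T'}$ and $j>T+1$, and let $T'\to\infty$. Since $\Theta\le C|\Rm|$ and $e^\varphi\le C_je^{\kappa t}$, the contribution of the outer shell tends to $0$ by \eqref{eq:shell}. The contribution of the inner shell does not depend on $j$. Thus
\[
\int_{T+1\le t\le j}\Theta\,e^{(N-2)t}
\]
is bounded independently of $j$.
\end{proof}

\subsection{Compactness of the support.}

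\begin{prop}\label{prop:compact}
The function $\Theta$ vanishes outside a compact subset of $E$.
\end{prop}

\begin{proof}
For $\tau\geq\max(1,\kappa)$, take $\varphi=\tau t$ and $m=\tau e^{-2t}$. By \eqref{eq:t}, conditions (i)--(iii) hold outside a fixed compact set, with a constant $A$ independent of $\tau$. Condition (iv) holds as soon as $|\Rm|$ and $|s|$ are at most $\eta e^{-2t}$. We can therefore use the same set $U=\{t>T\}$ for all $\tau$.

Apply \eqref{eq:carleman} with $\chi=\chi_{T,T'}$, for which $w\le C\tau e^{-2t}$. As $T'\to\infty$, the contribution of the outer shell tends to $0$ by Lemma \ref{lem:infinite}. We are left with
\[
\int_{t\geq T+1}\Theta\,e^{(\tau-2)t}\le C\tau\,e^{\tau(T+1)},
\]
where $C$ does not depend on $\tau$. Letting $\tau\to\infty$, we see that $\Theta=0$ on $\{t>T+1\}$.
\end{proof}

\section{From the ends to the interior.}\label{sec:interior}

Let $M$ be as in Theorem \ref{thm:main}, and let $Z$ be the closure of the open set $\{\Theta>0\}$. By Proposition \ref{prop:compact}, $Z$ is compact. On $M\setminus Z$ the structure is K\"ahler. We assume that $Z$ is not empty, so that it contains a ball, and we look for a contradiction.

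\subsection{Supporting hypersurfaces.}

\begin{lem}\label{lem:support}
Let $p\in Z$, and let $W$ be a smooth function near $p$ with $W(p)=0$ and $dW(p)\neq0$. Assume that $W\le0$ on $Z$ near $p$. Then $H_W(v,Jv)\le0$ for every $v\in T_pM$ such that $dW(v)=dW(Jv)=0$.
\end{lem}

\begin{proof}
Assume the contrary. Then $H_W$ is positive on the complex line annihilated by $dW\wedge d^cW$ at $p$. For $B$ large and $b>0$ small, the function
\[
\psi=W+BW^2-b\,d(p,\cdot)^2
\]
satisfies $H_\psi>0$ on a closed ball centred at $p$. Shrinking this ball, we may assume that $\psi\le-b\,d(p,\cdot)^2$ on its intersection with $Z$.

On this ball, conditions (i)--(iii) of Proposition \ref{prop:carleman} hold for $\varphi=\tau\psi$ and $m=\tau$, with $A$ independent of $\tau\geq1$. The set $\{W>0\}$ accumulates at $p$ and does not meet $Z$ near $p$, so $s(p)=0$. Hence there is a smaller ball $U=B(p,2r)$ on which $|s|\le\eta$. Condition (iv) then holds on $U$ for all large $\tau$.

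Let $\chi$ be compactly supported in $U$ and equal to $1$ on $B(p,r)$. On the support of $w\,\Theta$ we have $\psi\le-br^2$, and \eqref{eq:carleman} gives
\[
\int_{B(p,r)}\Theta\,e^{\tau\psi}\le C\tau\,e^{-\tau br^2}.
\]
Letting $\tau\to\infty$, we see that $\Theta$ vanishes on $B(p,r)\cap\{\psi>-br^2\}$. This set is a neighbourhood of $p$, which contradicts $p\in Z$.
\end{proof}

\subsection{The distance to the support.}

Let $\delta$ be the distance to $Z$, and let $\delta_0>0$ be smaller than the injectivity radius of $M$ at every point of $Z$. The next lemma is an analogue of Takeuchi's estimate for pseudoconvex domains, and its proof follows the second variation argument of Greene and Wu \cite{GW1}. It does not require $J$ to be integrable on $Z$.

\begin{lem}\label{lem:takeuchi}
There is a constant $C$ such that $dd^c(-\log\delta)\geq-C\omega$, in the sense of currents, on the K\"ahler manifold $\{0<\delta<\delta_0\}$.
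\end{lem}

\begin{proof}
A continuous function on a complex manifold is plurisubharmonic if and only if every smooth function which touches it from above at a point has non-negative Levi form at that point (see \cite[Section 1]{EGZ}). We apply this criterion after adding a multiple of a local K\"ahler potential. It then suffices to prove the following claim: if $\ell:=\delta(y)\in(0,\delta_0)$, and if $\zeta$ is a smooth function near $y$ with $\zeta\le\delta$ and $\zeta(y)=\ell$, then $H_{\log\zeta}\le C\omega$ at $y$.

Let $p\in Z$ be a point closest to $y$, and let $\gamma:[0,\ell]\to M$ be the minimising unit speed geodesic from $p$ to $y$. Apart from $p$, it lies in $M\setminus Z$, so $J$ is parallel along $\gamma$. We use $J$ to multiply tangent vectors by complex numbers. Since $\zeta\le d(p,\cdot)$ with equality at $y$, we have $\grad\zeta(y)=\gamma'(\ell)$.

Let $V\in T_yM$. Write $V=v+z\gamma'(\ell)$, where $z\in\C$ and $v$ is orthogonal to $\gamma'(\ell)$ and $J\gamma'(\ell)$. By continuity, we may assume that $v\neq0$. We extend $v$ to a parallel field along $\gamma$. Choose a smooth map $Y$ from a neighbourhood of $p$ to a neighbourhood of $y$, such that
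\[
Y(p)=y,\qquad dY(v)=V,\qquad dY(Jv)=JV .
\]
Set $G(p',y')=\zeta(y')-d(p',y')$, which is smooth near $(p,y)$, and $W(p')=G(p',Y(p'))$.

If $p'\in Z$, then $\zeta(Y(p'))\le\delta(Y(p'))\le d(p',Y(p'))$, so $W(p')\le0$. Also $W(p)=0$. The differential of $G$ in its second variable vanishes at $(p,y)$. It follows that $\grad W(p)=\gamma'(0)$, and that the Hessian of $W$ at $p$ is the pull-back of that of $G$ by $(\mathrm{id},dY)$. Lemma \ref{lem:support} and \eqref{eq:levi} now give
\begin{equation}\label{eq:compare}
H_\zeta(V,JV)\le D^2d\big((v,V),(v,V)\big)+D^2d\big((Jv,JV),(Jv,JV)\big),
\end{equation}
where $D^2d$ is the Hessian of the distance function on $M\times M$.

We bound the right-hand side by the second variation formula for the length of $\gamma$, using the fields $\xi(u)=v+(u/\ell)\,z\gamma'(u)$ and $J\xi(u)$. The components of their derivatives normal to $\gamma$ have lengths $|\operatorname{Im}z|/\ell$ and $|\operatorname{Re}z|/\ell$. The curvature is bounded on $\{\delta\le\delta_0\}$, so
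\[
H_\zeta(V,JV)\le\frac{|z|^2}\ell+C\ell\,|V|^2 .
\]
Since $(d\zeta\wedge d^c\zeta)(V,JV)=|z|^2$, we conclude that
\[
H_{\log\zeta}(V,JV)=\frac{H_\zeta(V,JV)}\ell-\frac{|z|^2}{\ell^2}\le C|V|^2 .\qedhere
\]
\end{proof}

\subsection{End of the proof.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On each cover $\tilde E$, it follows from \eqref{eq:decay} and \eqref{eq:levi} that $H_{|x|^2}\geq\omega$ outside a compact set. Summing $|x|^2$ over the fibres of $\tilde E\to E$, we obtain a proper function on $E$ which is strictly plurisubharmonic near infinity. We cut each end along a large regular level of this function. This gives a compact domain $M_0\subset M$ which contains $Z$ in its interior, and whose boundary $\Sigma$ is smooth and strictly pseudoconvex.

By Lemma \ref{lem:takeuchi}, the continuous function $\psi_0=\max(\log(\delta_0/2\delta),0)$ satisfies $dd^c\psi_0\geq-C\omega$ on the K\"ahler manifold $M\setminus Z$. By Richberg's theorem \cite{Ri} (see also \cite[Section 2]{Dem}), there is a smooth function $\psi$ on $M\setminus Z$ with $|\psi-\psi_0|\le1$ and $dd^c\psi\geq-(C+1)\omega$. We multiply it by a cut-off function which is equal to $1$ near $Z$ and to $0$ near $\Sigma$. With a new constant $C$, we then have
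\begin{equation}\label{eq:psi}
dd^c\psi\geq-C\omega\ \text{ on }M_0\setminus Z,\qquad \psi=0\ \text{ near }\Sigma,\qquad \psi\to+\infty\ \text{ at }Z .
\end{equation}

Let $N>0$ be a regular value of $\psi$. The set $\Omega_N=\{\psi\le N\}\subset M_0\setminus Z$ is a compact K\"ahler manifold, with boundary $\Sigma\sqcup\Sigma_N$, where $\Sigma_N=\{\psi=N\}$. Let $u$ be the harmonic function on $\Omega_N$ equal to $0$ on $\Sigma$ and to $1$ on $\Sigma_N$. By Green's formula, its energy is
\begin{equation}\label{eq:energy}
e_N:=\int_{\Omega_N}|du|^2=\int_\Sigma|du| .
\end{equation}
Extend $u$ by $1$ to the rest of $M_0$, and by $0$ outside $M_0$. We obtain a Lipschitz function on the connected manifold $M$, which is supported in $M_0$ and equal to $1$ on a fixed ball contained in $Z$. By the Poincar\'e inequality, $e_N$ is bounded below by a positive constant independent of $N$.

We now show that $e_N\to0$. Put $f=N-\psi$. This function is non-negative on $\Omega_N$, vanishes on $\Sigma_N$, and is equal to $N$ on $\Sigma$. By Stokes' theorem,
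\[
N\int_\Sigma d^cu\wedge dd^cu=\int_{\Omega_N}df\wedge d^cu\wedge dd^cu+\int_{\Omega_N}f\,(dd^cu)^2 .
\]
Since $u$ is harmonic, $dd^cu$ is anti-self-dual, and the last integral is non-positive. Since $dd^cu$ has type $(1,1)$, we have $df\wedge d^cu\wedge dd^cu=du\wedge d^cf\wedge dd^cu$. The form $du\wedge d^cf\wedge d^cu$ restricts to zero on $\partial\Omega_N$, because $u$ is locally constant there. A second use of Stokes' theorem, together with \eqref{eq:psi}, gives
\[
\int_{\Omega_N}du\wedge d^cf\wedge dd^cu=\int_{\Omega_N}du\wedge d^cu\wedge dd^cf\le C\,e_N .
\]
Finally, let $b$ be a defining function of $M_0$, negative in the interior, with $|db|=1$ on $\Sigma$. As $u$ vanishes on $\Sigma$, the restriction of $d^cu\wedge dd^cu$ to $\Sigma$ is $|du|^2\,d^cb\wedge dd^cb$. By strict pseudoconvexity, $d^cb\wedge dd^cb$ is a positive volume form on $\Sigma$. Altogether,
\[
N\int_\Sigma|du|^2\le C\,e_N ,
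\]
with $C$ independent of $N$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality, $e_N^2\le Ce_N/N$. Thus $e_N\to0$ as $N\to\infty$, which contradicts the lower bound.

Hence $Z$ is empty, that is, $s=0$ and $D\omega=0$ on $M$. By \eqref{eq:sign}, the metric is Ricci-flat.
\end{proof}

\section*{\textsc{Annex}: weight functions on ALE and ALF ends.}

We prove Lemma \ref{lem:weight}. In both cases we take $t=\frac12\log Q(x)$, where $Q$ is a positive definite quadratic form on $\R^k$. Then $t-\log|x|$ is bounded, and the first inequality in \eqref{eq:t} follows from \eqref{eq:decay}, as does the fact that $e^{2t}|\Rm|\to0$. We have
\begin{equation}\label{eq:Ht}
e^{2t}H_t=\tfrac12H_Q-2\,e^{2t}dt\wedge d^ct .
\end{equation}
We identify real $(1,1)$-forms with Hermitian matrices by means of a unitary frame. The form $e^{2t}dt\wedge d^ct$ then becomes a matrix $vv^*$, with $v\in\C^2$.

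The shell $\{T\le t\le T+1\}$ has volume $O(e^{kT})$. Hence \eqref{eq:shell} holds whenever
\begin{equation}\label{eq:kappa}
\kappa<4-k+a .
\end{equation}

\paragraph{ALE ends.} Take $Q=|x|^2$. By \eqref{eq:decay} and \eqref{eq:levi}, $\frac12H_Q=2\,\mathrm{Id}+o(1)$ and $|v|=1+o(1)$. Up to $o(1)$, the eigenvalues of $e^{2t}H_t$ are $0$ and $2$, and those of $e^{2t}(H_t+\kappa\,dt\wedge d^ct)$ are $\kappa$ and $2$. So \eqref{eq:t} and \eqref{eq:kappa} hold with $\kappa=a/2$.

\paragraph{ALF ends.} Here the form $Q$ has to be adapted to $J$. Consider the functions $\omega^{ij}=\omega(\grad x^i,\grad x^j)$. By Lemma \ref{lem:beta} and \eqref{eq:decay},
\[
|d\omega^{ij}|=O(|x|^{-1-a/2}).
\]
For large $R$, any two points of $\{R\le|x|\le2R\}$ are joined within this set by a path of length $O(R)$. The matrix $(\omega^{ij})$ therefore has a limit at infinity. This limit is the matrix of the restriction of the standard K\"ahler form of $\C^2$ to a real hyperplane, in an orthonormal basis. After an orthogonal change of the coordinates $x^i$, we may assume that $\omega^{12}\to1$ and $\omega^{13},\omega^{23}\to0$. Up to $o(1)$, the vectors $\grad x^1$ and $\grad x^3$ then form a unitary frame, and $J\grad x^1=\grad x^2$.

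Take
\[
Q=2(x^1)^2+2(x^2)^2+(x^3)^2,\qquad y=(x^3)^2/Q\in[0,1].
\]
Up to $o(1)$, we have in this frame
\[
\tfrac12H_Q=P:=\begin{pmatrix}4&0\\0&1\end{pmatrix},\qquad |v_1|^2=2(1-y),\qquad |v_2|^2=y,\qquad v^*P^{-1}v=\frac{1+y}2 .
\]
By \eqref{eq:Ht}, the matrix $e^{2t}H_t$ is asymptotic to $P-2vv^*$, which has trace $1+2y$ and determinant $-4y$. Its eigenvalues $h_1\le h_2$ satisfy
\[
(3h_1+h_2)(h_1+3h_2)=3(1+2y)^2-16y=12y^2-4y+3>0 .
\]
The two factors have positive sum, so both are positive. As $y$ ranges over a compact interval, this proves the second inequality in \eqref{eq:t}.

The matrix $e^{2t}(H_t+\kappa\,dt\wedge d^ct)$ is asymptotic to $P+(\kappa-2)vv^*$. Since $v^*P^{-1}v\le1$, the latter is uniformly positive definite for any $\kappa>1$. So \eqref{eq:t} and \eqref{eq:kappa} hold with $\kappa=1+a/2$. This completes the proof of Lemma \ref{lem:weight}.

\end{document}
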